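# Controlling chaotic oscillations of a spherical bubble by switching an arbitrary second frequency on and off

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations have shown that a second acoustic frequency can turn chaotic bubble oscillations into regular ones, provided that its frequency and phase are well chosen. We prove that no such choice is needed if the second tone is applied in bursts. The model is the full Keller–Miksis equation, and in water the result covers every driving frequency, total amplitudes up to 22 MPa, and equilibrium radii above 0.27 μm. The second tone may have any nonzero amplitude, any phase, and any frequency commensurate with the first. The bursts and pauses may be arbitrarily long. For any distribution of initial states in a compact set, arbitrarily small periodic shifts of the switching instants make all but an arbitrarily small fraction of them converge to exponentially stable periodic oscillations. No feedback is used. The same holds when both tones stay on and their phase difference alternates between any two values.

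## 1 Introduction

A gas bubble in a strong sound field can oscillate chaotically, which makes its response hard to predict in sonochemistry and medical ultrasound. Behnia, Jafari, Soltanpoor and Jahanbakhsh [1] added a second tone of equal amplitude to the Keller–Miksis model [2]. They found numerically that selected secondary frequencies and phases make some chaotic parameter ranges regular. Other choices failed, and some made a regular range chaotic. Later studies treated periodic perturbations [3], in the spirit of [4], and wider parameter scans [5,6]. Hegedűs and co-workers used a temporary second tone to move a bubble between coexisting periodic attractors [7,8]. Yahyavi et al. [9] recently regularized a bubble cluster by letting the driving frequency evolve. In these bubble studies, success is established by simulation at particular parameter values.

A related line of work concerns switching. Almeida, Peralta-Salas and Romera [10] gave examples in which alternating two chaotic systems produces order; see [11] for a survey. Rapid parameter switching does so by imitating an averaged system, which must itself be regular [12]. We know of no earlier theorem guaranteeing control of a driven bubble at arbitrary parameter values, or giving a lower bound on the fraction of initial states controlled.

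This paper proves such a theorem. Any two distinct analytic periodic drives with a common period, even if both are chaotic, can be alternated so that nearly all initial states become asymptotically periodic. The alternation can be as slow as desired.

Several ideas in the proof are borrowed. The alternative between sinks and dominated splittings goes back to Mañé [13], and the role of holes in planar attractors to Plykin [14]. Invariant control sets are standard [15], and Lemma 4 follows the theory of universal inputs [16,17]. Maximal sets of states that cannot be merged come from the theory of synchronizing automata [18]. The contribution here is the theorem, together with the properties of the bubble equation in Lemmas 1–3 that make it unconditional.

## 2 The bubble model

As in [1], the radius obeys

$$\Big(1-\frac{\dot R}{c}\Big)R\ddot R+\frac32\dot R^2\Big(1-\frac{\dot R}{3c}\Big)=\frac P\rho+\frac1{\rho c}\frac{d}{dt}(RP),\tag{1}$$

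$$P=\Big(q_0+\frac{2\sigma}{R_0}\Big)\Big(\frac{R_0}{R}\Big)^{3k}-\frac{2\sigma}R-\frac{4\mu\dot R}{R}-q_0-A(t).\tag{2}$$

Here $q_0$ is the static pressure minus the vapor pressure, $R_0$ the equilibrium radius, $k$ the polytropic exponent and $A$ the acoustic pressure. The liquid has density $\rho$, sound speed $c$, viscosity $\mu$ and surface tension $\sigma$. We assume throughout

$$\tfrac43\le k\le\tfrac53,\quad q_0\ge10^{-5}\rho c^2,\quad q_0+|A|\le10^{-2}\rho c^2,\quad 0<\mu\le\frac{\rho cR_0}{400},\quad 0\le\sigma\le\frac{\mu c}5.\tag{H}$$

With the constants of [1], (H) holds for $|A|\le22$ MPa and $R_0\ge0.27$ μm. This includes every case simulated there.

We measure pressure in units of $\rho c^2$ and velocity in units of $c$. The unit of length is the radius, at least $R_0$, at which the gas pressure equals $q_0$. With $v=\dot R$ we then have $P=g-q-mv$, where

$$p=q_0R^{-3k},\qquad m=m_0/R,\qquad g=p-\vartheta m,\qquad q=q_0+A.$$

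The hypotheses give $0<m_0\le0.01$, $0\le\vartheta\le0.1$, $q_0\ge10^{-5}$ and $|q|\le0.01$.

Put $\Phi=R(v-v^2/2-P)$ and $u=\Phi/R$. Equation (1) is equivalent to

$$\dot R=v,\qquad \dot\Phi=v-v^2-u=P-v^2/2.\tag{3}$$

To recover $v$ from the state $z=(R,\Phi)$, let $Y=u+g$ and $h(v)=(1+m)v-v^2/2$. Then

$$Y=h(v)+q,\qquad v=1+m-D,\qquad D=\sqrt{(1+m)^2-2(Y-q)}.\tag{4}$$

System (3) does not contain $\dot A$, so $z$ is continuous when the drive is switched.

The phase space is
$$\Omega=\{R>0,\ Y\le h(0.4)=0.32+0.4m\},$$
which is the region below a graph in the $(R,\Phi)$ plane. Since $h(0.42)-h(0.4)$ and $h(0.4)-h(0.38)$ both exceed $0.01$,

$$v<0.42\ \text{ in }\Omega,\qquad v>0.38\ \text{ outside }\operatorname{int}\Omega.\tag{5}$$

In particular, $\Omega$ contains every state with $\dot R\le0.38c$.

Let $A_0\ne A_1$ be nonconstant real-analytic drives of zero mean and common period $T$, both satisfying (H). The main example is

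$$A_0=P_a\sin2\pi\nu_1t,\qquad A_1=A_0+P_b\sin(2\pi\nu_2t+\alpha),\qquad \nu_2/\nu_1\in\mathbb Q.\tag{6}$$

A *nominal timing* consists of a cycle length $S$ and instants $0<t_{\rm on}<t_{\rm off}<S$, where $S$ and $t_{\rm off}-t_{\rm on}$ are multiples of $T$. In each cycle, $A_1$ acts between the two instants and $A_0$ acts otherwise. An *$\varepsilon$-schedule* is obtained by moving each switching instant by less than $\varepsilon$. We may assume $\varepsilon$ so small that the instants stay ordered within their cycles and the mean of $A$ over each cycle has modulus at most $q_0/10$.

## 3 Results and discussion

**Theorem.** *Fix $A_0$, $A_1$, a nominal timing, $\varepsilon>0$ and a compact set $K\subset\Omega$. There are an integer $N\ge1$ and constants $\lambda,C_0>0$ with the following property. For every Borel probability measure $\mathbb P$ on $K$ and every $\eta\in(0,\frac12)$, there is a periodic $\varepsilon$-schedule, of period at most $C_0\ln(1/\eta)$, under which:*

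1. *the bubble has $N$ oscillations with the period of the schedule, each with largest Lyapunov exponent at most $-\lambda$;*
2. *the initial states that converge to these oscillations have probability at least $1-\eta$.*

Section 3.1 shows that the motion is bounded and contracts area. Section 3.2 shows that the switching instants can move the state and turn its perturbations independently. Section 3.3 uses these facts to create stable oscillations, and Section 3.4 enlarges their basins.

### 3.1 Bubble dynamics under a general drive

In this subsection $A$ is piecewise continuous, satisfies (H), and has the form $A=\dot Q+e$ with $Q$ bounded and $|e|\le q_0/10$. For an $\varepsilon$-schedule, $e$ is the mean over the current cycle, and $Q$ vanishes at the ends of cycles. On a finite time interval one may always take $e=0$.

Write $\bar q=q_0+e$, and let a prime denote $R\,d/dt$. From (3) and (4),

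$$Y'=-\tfrac32v^2+\tfrac12v^3-(q+mv)(1+v)+[1-(3k-1)v]\,p-\vartheta m.\tag{7}$$

The functions $\Psi=\Phi+Q+m_0\ln R$ and $Z=R-\Phi+2\Psi$ satisfy

$$\dot\Psi=g-\bar q-v^2/2,\qquad \dot Z=u+2(g-\bar q).\tag{8}$$

**Lemma 1.** *Solutions starting in $\Omega$ exist and lie in $\operatorname{int}\Omega$ for all $t>0$. Those starting in a compact set remain in a compact subset of $\Omega$, uniformly over drives with a given bound on $|Q|$.*

*Proof.* On $\partial\Omega$ we have $0.38<v<0.42$, so (7) gives $(Y-0.4m)'=Y'+0.4mv<0$. Thus solutions cannot leave through $\partial\Omega$. Below, $C$ denotes varying uniform constants.

In $\Omega$ we have $\Phi\le R/3+1$. Hence $\Psi$ is bounded above for $R\le2$, and by (8) it decreases for $R\ge2$. So $\Psi\le C$, and therefore $\Phi\le C$.

It follows that $Z$ is bounded above where $R$ is bounded, and decreases where $R$ is large. So $Z\le C$. For large $R$ this forces $u\le-1/2$, hence $v<0$. Thus $R\le C$.

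Now put $H=v-u=P+v^2/2$ and
$$E=\tfrac12R\Phi^2+\int_1^Rr^2\big(q_0-g(r)\big)\,dr.$$
Differentiation gives
$$\dot E=-R^2\big[(1-v/2)H^2+mv^2+Av\big]\le C-\tfrac34R^2H^2-\tfrac12m_0Rv^2.$$
Where $\dot E\ge0$, we therefore have $|H|\le C/R$ and $|v|\le CR^{-1/2}$. Then
$$p=H-v^2/2+q+m(v+\vartheta)\le CR^{-3/2}.$$
Since $3k\ge4$, this bounds $R$ from below at such points, and so bounds $u$ and $E$ there. Hence $E\le C$ at all times. The integral in $E$ tends to $+\infty$ as $R\to0$, so $1/R$ and $|\Phi|$ are bounded. ∎

With $\kappa=3kp-\vartheta m$ and $n=u+\kappa-m(1+m)$, the linearization of (3) is

$$\delta\dot R=\delta v,\qquad \delta\dot\Phi=(1-2v)\delta v-\frac{\delta\Phi-u\,\delta R}{R},\qquad R\,\delta v=\frac{\delta\Phi-n\,\delta R}{D}-m\,\delta R.\tag{9}$$

**Lemma 2.** *There is a continuous function $L$ on $\Omega$ such that the map $f$ over $j$ cycles of any $\varepsilon$-schedule satisfies*
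$$0<\det Df(z)\le\exp\big[L(f(z))-L(z)-q_0jS\big].$$

*Proof.* By (9), the divergence of (3) is $-\Gamma/R$, where
$$\Gamma=2v+\frac{(3k-1)p+q+\frac32v^2+m(1-2v)}{D}.$$
Let $\hat Y$ be $Y$ truncated to $[-0.1,0.1]$, and set
$$L=-2\ln R+\hat Y-2\Psi-2\int_1^Rp\,dr.$$
At the ends of cycles, $L$ depends only on $z$. By Liouville's formula it suffices to show that $\Gamma+L'\ge q_0R$ almost everywhere. By (8),
$$\Gamma+L'\ge\Big\{\frac{3p}D+2R\,[\bar q-(1+v)p]\Big\}+\Sigma,\qquad \Sigma=\Gamma-2v+\hat Y'-\frac{3p}D+Rv^2.$$

The expression in braces is at least $q_0R$. Indeed $2\bar q\ge1.8q_0$. For $R\le1.4$ we have $2R(1+v)D=2R[1-v^2+m(1+v)]<3$. For $R\ge1.4$ we have $2(1+v)p\le0.8q_0$.

It remains to show that $\Sigma\ge0$.

Suppose $|Y|\ge0.1$, so that $\hat Y'=0$ almost everywhere. It is enough that $\frac32v^2+m(1-2v)\ge0.01$. If this failed, (5) would give $|v|<0.082$ and then $m<0.0125$. By (4), $|Y|<0.1$, a contradiction.

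Suppose $|Y|<0.1$. Then $-0.11<v<0.12$. Using (7) and $1/D-1=(v-m)/D$,
$$\begin{aligned}\Gamma-2v+Y'={}&p\Big[\frac{3k-1}D+1-(3k-1)v\Big]+v^2\Big[\frac{3v}{2D}+\frac v2+\frac qD\Big]\\&+m\Big[\frac{1-2v-q-qv-\frac32v^2}{D}-v(1+v)-\vartheta\Big].\end{aligned}$$
The three brackets are at least $3/D+0.52$, $-1/4$ and $0.72/D-0.24$, respectively. The last is positive when $m\le1$. When $m>1$, we have $R<0.01$ and $p\ge1000m$. In either case
$$\Sigma\ge p/2-(\tfrac14-R)v^2.$$
This is positive for $R\ge1/4$. For $R<1/4$ it is positive because
$$(\tfrac14-R)R^4v^2\le8\cdot10^{-5}\cdot0.0144<\tfrac12\cdot10^{-5}\le\tfrac12pR^4.\qquad∎$$

Thus these maps strictly contract the weighted area $e^{-L}\,dR\,d\Phi$, and their fixed points have $0<\det<1$. Such a fixed point is a *sink*, meaning that both multipliers lie inside the unit circle, exactly when $|\operatorname{tr}|<1+\det$.

### 3.2 Effects of the switching instants on the state and its perturbations

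We use two standard facts about families of analytic vector fields.

* Their *orbits*, the sets of points joined by forward and backward flow segments, are connected immersed analytic manifolds. The tangent spaces are spanned by the Lie algebra of the family [19].
* If that algebra has full rank at a point, then some concatenation of arbitrarily short forward flows from the point has an endpoint of full rank as a function of the durations [20].

Let $\theta$ be the angle of $(\delta R,\delta\Phi)$. Treating $v\ne1+m$ as a free parameter, define
$$V(v)=\partial_t+v\,\partial_R+(v-v^2-u)\,\partial_\Phi,\qquad \hat V(v)=V(v)+\omega(v)\,\partial_\theta.$$
Here $\omega(v)$ is the angular velocity given by (9) with $D=1+m-v$.

For $i=0,1$, put $\ell_i=(1+m)^2-2(Y-q_0-A_i(t))$ and $v_i=1+m-\sqrt{\ell_i}$. The two drives correspond to $V_i=V(v_i)$ and $\hat V_i=\hat V(v_i)$. These are analytic over the domain $\mathcal D=\{R>0,\ \ell_0>0,\ \ell_1>0\}$, which contains $\Omega\times\mathbb R$.

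**Lemma 3.** *The Lie algebra generated by $\hat V_0,\hat V_1$ has rank 4 at every point over $\Omega\times\mathbb R$.*

*Proof. Step 1: the state.* We have $V_1-V_0=(v_1-v_0)J$, where
$$J=\partial_R+(1-v_0-v_1)\,\partial_\Phi.$$
Since $v_0=v_1$ only at isolated times, $J$ is tangent to every orbit of $\{V_0,V_1\}$. So is
$$\bar V=V_0-v_0J=\partial_t+(v_0v_1-u)\,\partial_\Phi.$$
Along $J$,

$$\frac{dY}{d\ln R}=1-v_0-v_1-Y-(3k-1)p.\tag{10}$$

Outside $\operatorname{int}\Omega$, (5) shows that $Y-0.4m$ decreases at rate at least $0.08$. If also $R\ge1$, both $\ell_i$ increase. Hence, as $R$ grows, $J$-curves cannot leave $\Omega$, and every $J$-curve starting in $\mathcal D$ with $R\ge1$ enters $\Omega$.

The drives have equal means, so $A_0(t_*)=A_1(t_*)$ for some $t_*$. Every orbit meeting $\Omega\times\mathbb R$ reaches such a time inside $\Omega$. There $v_0=v_1=v$. Follow $J$ to $R=\infty$. The right side of (10) decreases in $Y$ with slope at most $-1$, and $m,p\to0$. Therefore
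$$\frac{dY}{d\ln R}\to0,\qquad v\to v_\infty=3-\sqrt{7+2q}\in(0.35,0.36),\qquad u\to1-2v_\infty.$$
Now $[J,\bar V]=\chi\,\partial_\Phi$ with $\chi=J(v_0v_1-u)+\bar V(v_0+v_1)$. Along this curve, (4) gives
$$RD\chi=2(v^2-u)-R\,(\dot A_0+\dot A_1)(t_*)+o(1).$$
Since $v^2-u\to(1+v_\infty)^2-2\ne0$, we have $\chi\ne0$ for large $R$. So the orbit is three-dimensional, hence open.

By connectedness, $\Omega\times\mathbb R$ lies in one orbit $\mathcal O$. This orbit also contains every point of $\mathcal D$ with $R\ge1$.

*Step 2: the angle.* An orbit $\hat{\mathcal O}$ of $\{\hat V_0,\hat V_1\}$ over $\mathcal O$ projects submersively onto $\mathcal O$. Suppose it is three-dimensional. It is then locally an analytic graph $\theta=\Theta(R,\Phi,t)$. The function
$$\mathcal G(v)=(1+m-v)\,[\omega(v)-V(v)\Theta]$$
is a polynomial in $v$ of degree at most three, with analytic coefficients. For $v\ne1+m$, it vanishes exactly when $\hat V(v)$ is tangent to the graph. So $v_0$ and $v_1$ are roots.

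Choose $t$ with $A_1(t)<A_0(t)$ and $\dot A_1(t)\ne0$, and a point at that time with $\ell_1=0$ and $R$ large. At this point $\ell_0>0$ and $V_0\ell_1=2\dot A_1+O(1/R)\ne0$. The flow of $\hat V_0$ therefore continues a local graph of $\hat{\mathcal O}$ analytically across the surface $\ell_1=0$. Near the point,
$$\mathcal G\big(1+m\mp\sqrt{\ell_1}\big)=a\pm b\sqrt{\ell_1}$$
with $a,b$ analytic. Since $\ell_1$ is a local coordinate, $a+b\sqrt{\ell_1}\equiv0$ forces $a=b=0$. Thus $\hat V(1+m+\sqrt{\ell_1})$ is tangent to $\hat{\mathcal O}$ on an open subset, and so everywhere by analyticity.

Exchanging the drives gives the same conclusion for $\hat V(1+m+\sqrt{\ell_0})$. Wherever $A_0\ne A_1$, the cubic $\mathcal G$ now has four distinct roots. Hence $\mathcal G\equiv0$. In particular, by (9),
$$0=\mathcal G(1+m)=-\frac1R\big(\sin\Theta+(1+2m)\cos\Theta\big)\big(\sin\Theta-n\cos\Theta\big).$$
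On some open set, the slope $r=\tan\Theta$ therefore equals $n$ or $-(1+2m)$. In terms of $r$, the identity $\mathcal G\equiv0$ says that, for all $v\ne1+m$,
$$(1-2v-r)\Big[\frac{r-n}{1+m-v}-m\Big]-r+u=R\,V(v)r.$$
If $r=n$, the left side is affine in $v$, while the right side contains $-v^2$. If $r=-(1+2m)$, the left side minus the right side equals $-(1+2m+u+2\kappa)$, which cannot vanish on an open set. Both cases are impossible, so $\hat{\mathcal O}$ is four-dimensional. ∎

Let $X$ be the closure of the set consisting of $K$ and all states reached from it at the ends of cycles under $\varepsilon$-schedules. By Lemma 1, $X$ is a compact subset of $\Omega$. Every admissible cycle maps $X$ into itself.

**Lemma 4.** *There is an open ball $U$ of $\varepsilon$-schedules, over a fixed number of cycles, whose flow maps $f_a$ have the following property. For every $z\in X$ and every vector $\xi\ne0$, the map*
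$$a\longmapsto\big(f_a(z),\ \arg Df_a(z)\xi\big)\in\mathbb R^2\times S^1$$
*is a submersion on $U$.*

*Proof.* Let $\mathcal E(\zeta,s)$ be the value of $(z,\theta)$ at time $jS$, starting from $\zeta$ and switching at arbitrary instants $0<s_1<\dots<s_{2j}<jS$. It is analytic, and the domain of $s$ is connected. Let $\varphi(\zeta,s)$ be the sum of the squares of the $3\times3$ minors of $\partial_s\mathcal E$.

By Lemma 3 and [20], for each $\zeta$ there is a $j$ with $\varphi(\zeta,\cdot)\not\equiv0$. This property persists for nearby $\zeta$ and for larger $j$. So one $j$ serves on all of $X\times S^1$.

Use four successive blocks with $\varepsilon$-schedules $s^1,\dots,s^4$. Put $\zeta_1=\zeta$ and $\zeta_{i+1}=\mathcal E(\zeta_i,s^i)$. If $\varphi(\zeta_i,s^i)=0$, then some derivative $\partial_s^{\beta_i}\varphi$ vanishes there and has nonzero $s$-gradient. If this happens for all four blocks, the four resulting equations are independent, because their Jacobian in $(s^1,\dots,s^4)$ is block triangular.

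Such points $(\zeta,s^1,\dots,s^4)$ therefore lie in countably many submanifolds of codimension four. As $\zeta$ has dimension three, their projection to the space of schedules has measure zero.

Take a schedule outside this projection. For every $\zeta\in X\times S^1$, at least one block has rank three, and hence so does the composition. By compactness this persists on a ball $U$. ∎

### 3.3 Creating stable oscillations from given initial states

A *word* $w$ is a finite sequence of elements of $U$, and $f_w$ is the corresponding composition. A *$\delta$-variant* of $w$ is a concatenation of copies of $w$ in which the last letter of each copy is moved within $U$ by less than $\delta$.

**Lemma 5.** *For every word $w$, every $\delta>0$ and every $z\in X$, there are $\delta$-variants $w',w''$ of $w$ such that $f_{w'}(z)$ lies in the basin of a sink of $f_{w''}$.*

*Proof.* Let $F=f_w$, and let $F_b$ be the map with the last letter displaced by $b$, where $|b|<\delta$. We may take $\delta$ small enough for that letter to stay in $U$. Let $\mathcal S$ be the semigroup generated by the $F_b$.

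Lemma 4, the implicit function theorem and compactness give $r_0>0$ and $\gamma\in(0,\pi/4)$ such that the following hold for all $x\in X$.

(i) The points $F_b(x)$ cover the disc of radius $r_0$ about $F(x)$.

(ii) For every direction $\theta$ and every $|\tau|\le\gamma$, some $b$ gives $F_b(x)=F(x)$ and turns the image of $\theta$ by the additional angle $\tau$. This $b$ can be chosen continuously in $(\theta,\tau)$.

For the continuous choice, restrict $b$ to the orthogonal complement of the kernel of the derivative in Lemma 4.

Let $\mathcal C$ be a minimal nonempty closed $\mathcal S$-invariant subset of $\overline{\mathcal Sz}$. By (i), $F(\mathcal C)\subset\operatorname{int}\mathcal C$. By minimality and (i), every point of $F(\mathcal C)$ can be reached exactly from every point of $\mathcal C$. Since basins are open, it suffices to find an element of $\mathcal S$ with a sink in $\mathcal C$.

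For $x\in F(\mathcal C)$, let $G_j:\mathbb R\to\mathbb R$ be a lift of the action of $DF(F^{j-1}x)$ on oriented directions. It is increasing, and $G_j(\theta+\pi)=G_j(\theta)+\pi$. Define
$$\theta_0^\tau=\theta,\qquad\theta_j^\tau=G_j(\theta_{j-1}^\tau)+\tau,\qquad I_j=[\theta_j^{-\gamma},\theta_j^{\gamma}].$$

*Case A: for some $x\in F(\mathcal C)$ and some $j$, we have $|I_j|\ge\pi$ for every starting angle $\theta$.*

Follow the orbit of $x$ for $j$ steps, using (ii) to turn a tracked direction by $\tau$ at each step. Return to $x$ by a fixed element of $\mathcal S$, and then repeat this loop once. The result is an element of $\mathcal S$ fixing $x$, whose derivative $B_\tau$ is continuous in $\tau$.

As $\tau$ runs from $-\gamma$ to $\gamma$, the image of the tracked vector turns through at least $2\pi$. Indeed, each loop adds at least $\pi$ to the difference between the extreme angles. So this vector is an eigenvector with positive eigenvalue for one $\tau$, and with negative eigenvalue for another.

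Since $\det B_\tau>0$, the trace changes sign. Where it vanishes, $x$ is a sink by Lemma 2.

*Case B: for every $x\in F(\mathcal C)$ and every $j$, some $\theta$ gives $|I_j|<\pi$.*

The earlier intervals are then also shorter than $\pi$. On an interval $I=(\alpha_-,\alpha_+)$ of length less than $\pi$, use the projectively invariant Hilbert density
$$\varrho_I(\theta)=\cot(\theta-\alpha_-)+\cot(\alpha_+-\theta)>0.$$
Let $I^-$ be $I$ shortened by $\gamma$ at each end. On $I^-$ we have $\varrho_{I^-}\ge\varrho_I+2\gamma$ and $\varrho_I\le2\cot\gamma$. Hence $\varrho_{I^-}\ge(1+\gamma\tan\gamma)\varrho_I$.

Now $G_{i+1}(I_i)=I_{i+1}^-$. At the midpoint of $I_1$, where $\varrho_{I_1}=2\cot\gamma$, it follows that
$$\frac{d}{d\theta}(G_j\circ\dots\circ G_2)\le\frac{\cot\gamma}{\gamma}\,(1+\gamma\tan\gamma)^{2-j}.$$
The left side is at least the ratio of the smaller to the larger singular value of $DF^{j-1}(Fx)$. This ratio thus decays uniformly exponentially on the compact invariant set
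$$\Lambda=\bigcap_jF^j(\mathcal C)\subset\operatorname{int}\mathcal C.$$
By the criterion of Yoccoz and Bochi–Gourmelon [21], such decay over a homeomorphism of a compact set implies a dominated splitting. In particular, $\Lambda$ carries a continuous $DF$-invariant line field.

The set $\Lambda$ does not separate the plane. To see this, let $O$ be the union of the bounded components of its complement. The simply connected domains $\operatorname{int}\Omega$ and $F(\operatorname{int}\Omega)$ both contain $\Lambda$, hence also $O$. The map $F^{-1}$ takes each component of $O$ to a bounded open set that misses $\Lambda$ and has boundary in $\Lambda$. So $O\subset F(O)$. Since $O$ has finite weighted area, Lemma 2 forces $O=\emptyset$.

Consequently $\Lambda$ has arbitrarily small neighborhoods that are finite unions of disjoint closed topological discs. Choose one inside $\mathcal C$ to which the line field extends continuously. High iterates of $F$ map this union into its interior. So some iterate $F^l$ maps one of the discs, $\Delta$, into its own interior.

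The line field is orientable on $\Delta$, and $\bigcap_jF^{jl}(\Delta)$ is a connected subset of $\Lambda$. Therefore $F^{2l}$ preserves the orientation of the field on this subset. Every fixed point of $F^{2l}$ in $\Delta$ thus has a positive eigenvalue, and hence positive trace.

Replace the last factor of $F^{2l}$ by $F_b$. By Lemma 4 and Sard's theorem, there are arbitrarily small $b$ for which all fixed points in $\Delta$ are nondegenerate. Their traces remain positive, and their indices sum to $1$. One of them therefore has $1-\operatorname{tr}+\det>0$, and it is a sink. ∎

**Lemma 6.** *For any finitely many points of $X$, there are words $w',w$ such that $f_{w'}$ sends each point into the basin of a sink of $f_w$.*

*Proof.* Suppose this holds for the first $j$ points. Replace $w$ by a power, and append copies of it to $w'$. We can then assume that the images of these points lie in closed round discs which $f_w$ maps into their own interiors with $\|Df_w\|<1/2$.

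For small $\delta$, every $\delta$-variant of $w$ also contracts each of these discs into itself. Apply Lemma 5 with this $w$ and $\delta$ to the image of the next point. It is brought into the basin of a sink, while the earlier points remain in their discs. ∎

### 3.4 Controlling nearly all initial states with one schedule

*Proof of the Theorem.* Call $x,y\in X$ *mergeable* if $\inf_w|f_w(x)-f_w(y)|=0$. By Lemma 5, each point of $X$ has a neighborhood in which all pairs are mergeable. By compactness, there is $r_1>0$ such that all pairs closer than $r_1$ are mergeable. A pair is therefore unmergeable exactly when it and all its images are at least $r_1$ apart.

The set of pairwise unmergeable $N$-tuples is thus compact, invariant under all words, and empty for large $N$. Take the largest $N$ for which it is nonempty, and let $\mathcal M$ be a minimal nonempty closed invariant subset.

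Apply Lemma 6 to a tuple in $\mathcal M$ and pass to the limit. This gives a tuple $(x_1,\dots,x_N)\in\mathcal M$ of distinct sinks of a single map $f_w$. After replacing $w$ by a power, choose disjoint closed round discs $\Delta_i$ about $x_i$ on which $\|Df_w\|<1/2$. Let $\mathcal N$ be the union of their interiors.

*For every $z\in X$, some word sends $z$ into $\mathcal N$ and sends each $x_i$ into $\operatorname{int}\Delta_i$.* Indeed, by maximality of $N$, the point $z$ is mergeable with some $x_i$. Take words along which their distance tends to zero. Along a subsequence, the images of $(x_1,\dots,x_N)$ converge to a tuple in $\mathcal M$. By minimality, one further word sends that tuple into $\prod_i\operatorname{int}\Delta_i$. Appending it to a late word of the subsequence proves the claim.

These conditions are open in $z$, so finitely many words $w_1,\dots,w_M$ suffice for all of $X$. Put $T_l=f_{w_l}\circ f_w^{\,j}$. For one sufficiently large $j$:

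(a) every $T_l$ maps each $\Delta_i$ into its interior, with $\|DT_l\|\le1/2$ there;

(b) every $z\in X$ is sent into $\mathcal N$ by at least one $T_l$.

Property (a) holds because $f_w^{\,j}$ shrinks $\Delta_i$ towards $x_i$ at rate $2^{-j}$. Property (b) holds because $f_w^{\,j}(z)\in X$.

Now transport $\mathbb P$ by these maps, one at a time. By (b), at each step some $T_l$ sends at least a fraction $1/M$ of the mass outside $\mathcal N$ into $\mathcal N$. By (a), no mass leaves $\mathcal N$. After $d=\lceil M\ln(1/\eta)\rceil$ steps, the mass outside $\mathcal N$ is at most $(1-1/M)^d\le\eta$.

Repeat the resulting word periodically. Its period map contracts each $\Delta_i$ into itself by a factor $2^{-d}$ or better. It therefore has a sink attracting all of $\Delta_i$, and these $N$ sinks attract probability at least $1-\eta$.

Let $t_{\max}$ be the longest duration of the maps $T_l$. The period is at most $d\,t_{\max}\le(M+2)\,t_{\max}\ln(1/\eta)$. The Lyapunov exponents are at most $-(\ln2)/t_{\max}$. None of $N$, $M$, $t_{\max}$ depends on $\mathbb P$ or $\eta$. ∎

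### 3.5 Effects of the second tone and of the gate on the control

Within (H), the Theorem applies to (6) for every $P_b\ne0$, every commensurate $\nu_2$ and every $\alpha$, except exact cancellation of the primary. This includes the equal amplitudes used in [1] and arbitrarily weak second tones. It also includes the frequencies and phases for which continuous application failed in [1]. The fraction of time during which the second tone is on may be arbitrarily small.

One may instead take
$$A_i=P_a[\sin2\pi\nu_1t+\sin(2\pi\nu_2t+\alpha_i)],\qquad i=0,1,$$
with any two distinct phases for which neither drive vanishes identically. The drive then has exactly the form used in [1] between switches. The phases may be arbitrarily close, and the switches arbitrarily rare.

Instantaneous switching is not essential. The flow of (3) on compact sets depends continuously in $C^1$ on the drive in $L^1$, among drives satisfying (H). The inclusions and contractions used above therefore survive sufficiently short smooth ramps.

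Some exceptional initial states are unavoidable in general. If $A_0$ has a saddle oscillation and $A_1$ is close enough to $A_0$, hyperbolicity makes that saddle persist under every schedule.

## 4 Conclusion

For the Keller–Miksis bubble under (H), any commensurate second tone can control chaos when it is suitably gated. Small shifts of the switching instants suffice to bring an arbitrarily large fraction of initial states onto stable periodic oscillations. The required period grows at most logarithmically as the uncontrolled fraction decreases, while the number of these oscillations and the bound on their Lyapunov exponents stay fixed.

The result is an existence theorem for the radial model. The schedule depends on the bubble, and the proof gives no numerical bound on its period or on the timing accuracy it needs. It also does not decide whether an uninterrupted second tone of constant phase always suffices.
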